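# Maximal displacement of critical branching random walk in ℝᵈ: a sharp criterion for every offspring law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Zhu found the tail of the maximal displacement of a critical branching random walk in $\mathbb R^d$, for offspring in the normal domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$, and steps with a finite moment of order $2\alpha/(\alpha-1)$. We treat every critical offspring law and give a necessary and sufficient condition on the steps for the tail to match that of branching Brownian motion. This includes offspring laws of index one, for which the tail decays faster than any power. For stable offspring we also find the exact asymptotics at and beyond the threshold. At the threshold a new limit equation appears.

## 1. Introduction

### 1.1 The model

Start with one particle at the origin. In each generation, independently, a particle at $z$ is replaced by particles at $z+X_1,\dots,z+X_N$. The joint law of $(N,X_1,\dots,X_N)$ is arbitrary, subject to the following standing assumptions. First, $\mathbb EN=1$ and $\mathbb P(N=1)<1$. Second, the step $X$, defined by $\mathbb Ef(X)=\mathbb E\sum_{i\le N}f(X_i)$, has mean zero and identity covariance.

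The two *standard models* have steps independent of $N$. In the *shared model* all siblings take the same step. In the *i.i.d. model* they take independent steps.

Let $\Lambda=\max_{i\le N}|X_i|$, with $\Lambda=0$ if $N=0$. Let $M<\infty$ be the largest distance from the origin reached by any particle. Write $B_r$ for the open ball of radius $r$ about $0$. Throughout, $D$ is a bounded open convex set containing $0$, $r_D=\operatorname{dist}(0,D^c)$, and
$$p_D(x)=\mathbb P(\text{some particle lies outside }xD).$$
Thus $p_{B_1}(x)=\mathbb P(M\ge x)$.

A starting point $xy$ with $y\in D$ is covered by replacing $D$ with $D-y$. Any nonzero covariance is covered by restricting to the span of the steps and making a linear change of variables.

The offspring law enters through
$$\phi(s)=\mathbb E(1-s)^N-1+s,\qquad \psi(s)=\phi(s)/s,\qquad \Phi(s)=\int_0^s\phi .$$

### 1.2 Previous results

In dimension one, after work of Sawyer and Fleischman [SF] on branching Brownian motion, Lalley and Shao [LS] proved that the rightmost position has tail $\sim cx^{-2}$. Their result has been extended in several directions.

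- Lehéricy [Le] allowed arbitrary dependence within a family, assuming $\mathbb EN^2<\infty$ and $\mathbb P(\max_iX_i>x)=o(x^{-4})$.
- Hou, Jiang, Ren and Song [HJRS], in continuous time, and Zhang (see the accounts in [HZ, AM]) treated offspring tails $\sim cn^{-\alpha}$.
- Aurillard and Mourichoux [AM] treated the i.i.d. model on $\mathbb Z$ in the full domain of attraction, $1<\alpha\le2$, under the tail condition of Corollary 2 below. That condition comes from the work of Janson and Marckert [JM] and Marzouk [Mz] on size-conditioned snakes, where it characterises convergence to a continuous snake.
- For heavier steps, Maillard [Ma] proved a one-big-jump principle on the line. Hulshof [Hu] found the tail exponent for long-range walks on $\mathbb Z^d$.

For $d\ge2$, the best result we know is that of Hou and Zhu [HZ, Theorem 1.1]. In the shared model, with $\phi(s)\sim\mathcal Cs^\alpha$, $1<\alpha\le2$, and $\mathbb E|X|^{2\alpha/(\alpha-1)}<\infty$, they identify the limit of $x^{2/(\alpha-1)}$ times the probability of leaving a ball of radius $x$.

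### 1.3 New results

For a bounded open convex set $G$, let $U_G:\mathbb R^d\to[0,1]$ be the continuous solution of
$$\tfrac12\Delta U_G=\phi(U_G)\ \text{ in }G,\qquad U_G=1\ \text{ off }G.$$
Put $q_D(x)=U_{xD}(0)$. This is the analogue of $p_D(x)$ for rate-one branching Brownian motion with offspring $N$. The corresponding function $a$ for a half-line is explicit:
$$\int_{a(t)}^1\frac{ds}{2\sqrt{\Phi(s)}}=t\quad(t\ge0),\qquad a(t)=1\quad(t<0).$$
Our criterion is
$$\mathbb P(\Lambda>x)=o\big(\phi(a(\lambda x))\big)\quad\text{as }x\to\infty,\ \text{ for every }\lambda\in(0,1).\tag{T}$$
We use **one or the other** of the following hypotheses:
$$\mathbb P(|X|>x)=O\big(\mathbb P(\Lambda>x)\big),\tag{J}$$
$$\liminf_{s\downarrow0}\ s\phi'(s)/\phi(s)>1.\tag{P}$$

Both standard models satisfy (J), for every offspring law, because $\mathbb P(\Lambda>x)\ge\mathbb P(N\ge1)\mathbb P(|X|>x)$. Hypothesis (P) places no restriction on the dependence within a family. It holds whenever $\phi$ is regularly varying of index $\alpha>1$, but does not require regular variation.

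**Theorem 1.**

(a) For every $D$ and $\lambda>1$, we have $p_D(x)\ge q_D(\lambda x)$ for all large $x$.

(b) Assume (J) or (P). The following are equivalent:

1. condition (T);
2. for every $D$ and $\lambda\in(0,1)$, $p_D(x)\le q_D(\lambda x)$ for all large $x$;
3. the same statement for $D=B_1$ only.

In other words, $p_D(x)=q_D((1+o(1))x)$ for all $D$ if and only if (T) holds.

(c) Assume (P) and fix any $D$. Then $p_D(x)\sim q_D(x)$ if and only if $\mathbb P(\Lambda>x)=o(\phi(a(x)))$.

(d) If $d=1$, then (a), (c) and the equivalence of 1 and 2 also hold for $D=(-\infty,1)$. Here $q_D=a$, and $\Lambda$ and $|X|$ are replaced by $\max_iX_i^+$ and $X^+$.

For large $x$, define $b_x$ by $\psi(b_x)=x^{-2}$, so that $\phi(b_x)=b_x/x^2$.

**Corollary 2 (stable offspring).** Let $\phi$ be regularly varying at $0$ with index $\alpha\in(1,2]$, and fix $D$. Let $V_D$ be the unique nonnegative solution of $\frac12\Delta V=V^\alpha$ in $D$ that tends to $\infty$ at $\partial D$. Then
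$$p_D(x)/b_x\to V_D(0)\quad\Longleftrightarrow\quad \mathbb P(\Lambda>x)=o(b_x/x^2).$$

In the setting of [HZ], $b_x\sim(\mathcal Cx^2)^{-1/(\alpha-1)}$. Hence the conclusion of their Theorem 1.1 holds **if and only if** $\mathbb P(|X|>x)=o(x^{-2\alpha/(\alpha-1)})$. This is strictly weaker than their moment condition.

**Corollary 3 (index one).** Let $\psi$ be slowly varying at $0$, and assume (J). Then (T) holds if and only if, for every $D$,
$$\int_{p_D(x)}^1\frac{ds}{\sqrt{2s\phi(s)}}\sim r_D\,x .$$
In particular, suppose $\mathbb P(N>n)\sim c\,n^{-1}(\log n)^{-1-\beta}$ with $c,\beta>0$, and put $c_*=\big(c(2+\beta)^2/(2\beta)\big)^{1/(2+\beta)}$. Then
$$-\log\mathbb P(M\ge x)\sim c_*x^{2/(2+\beta)}\quad\Longleftrightarrow\quad\liminf_{x\to\infty}\frac{-\log\mathbb P(|X|>x)}{x^{2/(2+\beta)}}\ge c_* .$$

The last theorem describes what happens at and beyond the threshold. Let $\zeta$ be the total number of particles. Put $\mu=\mathbb P(N\ge1)$ in the shared model and $\mu=1$ in the i.i.d. model.

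**Theorem 4.** Consider a standard model with $\phi$ regularly varying of index $\alpha\in(1,2]$.

(a) Let $\nu$ be a measure on $\mathbb R^d\setminus\{0\}$, possibly zero, that is finite outside each neighbourhood of $0$. Suppose that $x^2b_x^{-1}\mathbb P(X\in xE)\to\nu(E)$ for all Borel sets $E$ bounded away from $0$ with $\nu(\partial E)=0$. For each $\gamma\ge0$, the problem
$$\tfrac12\Delta V(y)=V(y)^\alpha-\gamma-\mu\,\nu\big((D-y)^c\big)\ \text{ in }D,\qquad V\to\infty\ \text{ at }\partial D,$$
has a unique nonnegative solution $V_\gamma$, and
$$p_D(x)/b_x\to V_0(0).$$
Conditionally on some particle leaving $xD$, the variable $b_x\zeta/x^2$ converges in law. The limit has Laplace transform $\gamma\mapsto(V_\gamma(0)-\gamma^{1/\alpha})/V_0(0)$.

(b) Suppose that $F(x)=\mathbb P(X\notin xD)$ is regularly varying and $x^2F(x)/b_x\to\infty$. Then $p_D(x)\sim\phi^{-1}(\mu F(x))$.

To our knowledge, Theorem 1, Corollary 3 and the case $\nu\ne0$ of Theorem 4(a) are new even for $d=1$. Theorem 4(a) also extends the total progeny theorem of [HZ]. Theorem 4(b) is a multidimensional version of Maillard's result. Without (P), we determine the tail up to a factor $1+o(1)$ in its argument, and we do not claim that $p_D\sim q_D$.

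**Method.** We use no superprocess. We show that slight dilations of $U_G$ are sub- and supersolutions of the exact discrete equation, in the spirit of monotone approximation schemes [BS]. Long steps are controlled by a sharp gradient bound for $U_G$ and by the log-convexity of $-a'$. Both hold for every offspring law. We use standard elliptic theory from [GT] and standard facts on regular variation from [BGT].

## 2. The continuous equation

The function $\phi'(s)=1-\mathbb E[N(1-s)^{N-1}]$ is strictly increasing and concave, with $\phi'(0)=0$ and $\phi'\le1$. Hence $\phi<s\phi'\le2\phi$ on $(0,1]$, and $\psi$ increases strictly from $0$. It follows that, for $1\le K\le1/s$,
$$K\phi(s)\le\phi(Ks)\le K^2\phi(s),\qquad\phi'(Ks)\le2K\psi(s),\qquad\tfrac13s\phi(s)\le\Phi(s)\le\tfrac12s\phi(s).\tag{1}$$
Under (P) there is $c>0$ with $s\psi'\ge c\psi$ on $(0,1]$, so
$$\psi(Ks)\ge K^c\psi(s)\qquad(1\le K\le1/s).\tag{2}$$

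The length scale attached to a value $s$ is
$$L(s)=\psi(s)^{-1/2},\qquad\text{so that }s/L(s)^2=\phi(s).$$
It tends to $\infty$ as $s\downarrow0$.

The function $a$ is positive and decreases to $0$. On $(0,\infty)$ it satisfies $a''=2\phi(a)$. There we put
$$g=-a'=2\sqrt{\Phi(a)},\qquad k=a''/g=-g'/g.$$

**Lemma 5.**

(i) We have $a/L(a)\le g\le\sqrt2\,a/L(a)$, and $g(t)=o(1/t)$ as $t\to\infty$.

(ii) We have $0<k\le\sqrt3$, and $k$ is nonincreasing. Thus $\log g$ is convex.

(iii) We have $L(a(t))\le L(1)+t$. If $\psi$ is slowly varying, then $L(a(t))=o(t)$.

(iv) If $s=a(r)<1/2$, then $a(r-L(s)/4)\le2s$.

*Proof.* (i) The bounds follow from (1). Since $g$ decreases, $tg(t)\le2a(t/2)\to0$.

(ii) We have $k^2=(\phi^2/\Phi)(a)\le3\psi(a)\le3$. The function $\phi^2/\Phi$ is nondecreasing, because $\phi(s)^2=2\int_0^s\phi\phi'\le2\phi'(s)\Phi(s)$.

(iii) By (i),
$$\frac d{dt}L(a(t))\le\frac1{\sqrt2}\Big(\frac{a\phi'(a)}{\phi(a)}-1\Big)\le1.$$
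If $\psi$ is slowly varying, the bracket tends to $0$ by the monotone density theorem.

(iv) While $a\le2s$, (1) gives $g\le2\sqrt{s\phi(2s)}\le4s/L(s)$. So $a$ needs time at least $L(s)/4$ to fall from $2s$ to $s$. ∎

The function $U_G$ exists because $0$ and $1$ are a sub- and a supersolution, $\phi$ is Lipschitz, and convex domains are regular. Since $\phi$ is increasing, the comparison principle holds. In particular, $U_G$ is unique and decreases as $G$ grows. Also $U_G<1$ in $G$, since $\phi(1)>0$ excludes an interior maximum equal to $1$.

Part (ii) of the next lemma is a gradient bound of Modica type [Mo]. We prove it by a two-point maximum principle, as in [AX].

**Lemma 6.** Let $G$ be bounded, open and convex, and let $\lambda\in(0,1)$.

(i) With $r=\operatorname{dist}(z,G^c)$, we have $a(r)\le U_G(z)\le C_{\lambda,d}\,a(\lambda r)$.

(ii) If $U_G(z)=a(r)$ with $r\ge0$, then $U_G(z+y)\le a(r-|y|)$ for all $y\in\mathbb R^d$.

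(iii) Under (P), $q_D(\lambda x)\le\lambda^{-2/c}q_D(x)$ and $a(\lambda x)\le\lambda^{-2/c}a(x)$, with $c$ as in (2).

*Proof.* (i) Let $z\in G$. For the lower bound, take a supporting half-space $\Pi\supset G$ at a boundary point nearest to $z$, and compare with the solution $a(\operatorname{dist}(\cdot,\Pi^c))$.

For the upper bound, choose unit vectors $e_1,\dots,e_m$ with $\max_je_j\cdot y\ge\lambda|y|$ for all $y$. The polytope $\{y:\max_je_j\cdot(y-z)<\lambda r\}$ lies in $G$. The function $\sum_ja(\lambda r-e_j\cdot(y-z))$ is at least $1$ on its boundary. As $\phi$ is superadditive, it is a supersolution wherever it is below $1$. So it dominates $U_G$ on the polytope.

(ii) We must show that $\rho=a^{-1}(U_G)\ge0$ is $1$-Lipschitz. By (i), $\rho\le\operatorname{dist}(\cdot,G^c)$, which settles pairs with a point outside $G$. In $G$,
$$\Delta\rho=k(\rho)\big(|\nabla\rho|^2-1\big).$$
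Fix $\eta\in(0,\frac12)$ and let $\omega(t)=t+\eta(1-e^{-2t})$. Suppose that $\rho(z)-\rho(z')-\omega(|z-z'|)$ has a positive maximum on $\overline G\times\overline G$. It is attained at distinct points $z,z'\in G$. Put $t=|z-z'|$ and $\theta=2\eta e^{-2t}\in(0,1)$. Then
$$|\nabla\rho(z)|=|\nabla\rho(z')|=\omega'(t)=1+\theta,\qquad\omega''(t)=-2\theta.$$

Move $z$ and $z'$ together in each of $d-1$ orthonormal directions perpendicular to $z-z'$, and in opposite senses along $z-z'$. Adding the second-order conditions gives
$$\Delta\rho(z)-\Delta\rho(z')\le4\omega''(t)=-8\theta.$$
But the left side equals $\big(k(\rho(z))-k(\rho(z'))\big)(2\theta+\theta^2)\ge-3\sqrt3\,\theta$, a contradiction. Now let $\eta\downarrow0$.

(iii) Let $K=\lambda^{-2/c}$. By (2), $\phi(Ks)\ge K\lambda^{-2}\phi(s)$. So $KU_{xD}(\cdot/\lambda)$ is a supersolution in $\lambda xD$ wherever it is below $1$, and it dominates $U_{\lambda xD}$. The same comparison on $(0,\infty)$, where both functions vanish at infinity, gives $a\le Ka(\cdot/\lambda)$. ∎

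## 3. The discrete equation

For $w\in[0,1]^n$, put $H(w)=1-\prod_i(1-w_i)$. Its partial derivatives lie in $[0,1]$. Hence $Q(w)=\sum_iw_i-H(w)$ is nondecreasing in each coordinate, and
$$H(w)-H(w')\le1\wedge\sum_i(w_i-w_i')^+.\tag{3}$$
For Borel $W:\mathbb R^d\to[0,1]$, define the monotone operator
$$TW(z)=\mathbb E\,H\big(W(z+X_1),\dots,W(z+X_N)\big).$$
Let $u_G(z)$ be the probability that the process started from $z$ has a particle outside $G$. Then $u_G=Tu_G$ in $G$, $u_G=1$ off $G$, and $p_D(x)=u_{xD}(0)$.

**Lemma 7 (comparison).** Let $\Omega$ be a bounded Borel set. Suppose that $W_1\le TW_1$ and $TW_2\le W_2$ on $\Omega$, and that $W_1\le W_2$ off $\Omega$. Then $W_1\le W_2$ everywhere.

*Proof.* The function $h=(W_1-W_2)^+$ vanishes off $\Omega$. By (3), $h(z)\le\mathbb Eh(z+X)$ on $\Omega$. Iterating, $h(z)$ is at most the probability that a random walk from $z$ with step $X$ stays in $\Omega$ for $n$ steps. This tends to $0$. ∎

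Say that $W$ is *$(K,\varepsilon)$-regular at $z$ on level $s$* if $v(y)=W(z+L(s)y)/s$ has $C^{2,1/2}$ norm at most $K$ on $\{|y|\le\varepsilon\}$. We always take $K\ge1$.

**Lemma 8.** Let $W=U_G(\lambda\,\cdot)$ with $0<\lambda\le2$, and let $K_0\ge1$. Suppose that $W\le K_0s<1$ on the ball of radius $2\varepsilon L(s)$ about $z$. Then $W$ is $(K,\varepsilon)$-regular at $z$ on level $s$, with $K=K(K_0,\varepsilon,d)$.

*Proof.* In $B_{2\varepsilon}$ we have $0\le v\le K_0$ and $\frac12\Delta v=\lambda^2\phi(sv)/\phi(s)$. By (1), the right side is at most $4K_0^2$ and is an $8K_0$-Lipschitz function of $v$. Apply the interior gradient estimate and then the interior Schauder estimate [GT, Theorems 3.9 and 4.6]. ∎

**Lemma 9 (local expansion).** Fix $K$ and $\varepsilon$. Let $W$ be $(K,\varepsilon)$-regular at $z$ on level $s$, write $L=L(s)$, and put
$$\mathcal E=TW(z)-W(z)-\tfrac12\Delta W(z)+\phi(W(z)).$$
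As $s\downarrow0$, uniformly in $W$ and $z$,
$$\mathcal E\ge\mathbb E\big[(1-Ks)^N;\ W(z+X_i)=1\text{ for some }i\big]-o(\phi(s)),\tag{4}$$
$$\mathcal E\le\mathbb E\Big[1\wedge\sum_{i:|X_i|>\varepsilon L}W(z+X_i)\Big]+o(\phi(s)).\tag{5}$$

*Proof.* Fix $0<\delta<\varepsilon\wedge1$. Let $w_i=W(z+X_i)$. Let $\tilde w_i=w_i$ if $|X_i|\le\delta L$, and $\tilde w_i=W(z)$ otherwise. Constants in $O(\cdot)$ below depend only on $K$ and $d$.

We have $0\le\tilde w_i\le Ks$ and $\tilde w_i=W(z)+O(\delta s)$. The function $Q$ is monotone, and $\mathbb EQ(t,\dots,t)=\phi(t)$ when there are $N$ entries. So (1) gives
$$\mathbb EQ(\tilde w)=\phi(W(z))+O(\delta\phi(s)).$$

Since $X$ is centred with identity covariance,
$$\mathbb P(|X|>\delta L)=o(L^{-2}),\qquad\mathbb E[X;|X|\le\delta L]=o(L^{-1}),\qquad\mathbb E[XX^{\mathsf T};|X|\le\delta L]=I+o(1).$$
Taylor's formula and $s/L^2=\phi(s)$ therefore give
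$$\mathbb E\sum_i\tilde w_i=W(z)+\tfrac12\Delta W(z)+O(\delta^{1/2}\phi(s))+o(\phi(s)).$$
Thus $\mathcal E=\mathbb E[H(w)-H(\tilde w)]+O(\delta^{1/2}\phi(s))+o(\phi(s))$.

Let $n_\delta=\#\{i:|X_i|>\delta L\}$, so that $s\,\mathbb En_\delta=o(\phi(s))$. By (3),
$$-Ks\,n_\delta\le H(w)-H(\tilde w)\le Ks\,n_\delta+\Big(1\wedge\sum_{|X_i|>\varepsilon L}w_i\Big).$$
If some $w_i=1$, then moreover $H(w)-H(\tilde w)=\prod_i(1-\tilde w_i)\ge(1-Ks)^N$. Take expectations, let $s\downarrow0$, and then let $\delta\downarrow0$. ∎

**Lemma 10 (long steps).** Assume (T), and either (J) or (P). Fix $\lambda\in(0,1)$. With $s=a(r)$ and $L=L(s)$, as $r\to\infty$,
$$\mathbb E\Big[1\wedge\sum_{i:|X_i|>L/16}a(r-\lambda|X_i|)\Big]=o(\phi(s)).$$

*Proof.* Under (P), split according to whether $\Lambda>r/2$. The expectation is at most
$$\mathbb P(\Lambda>r/2)+a(r/2)\,\mathbb P(|X|>L/16)=o\big(\phi(a(r/4))\big)+a(r/2)\,o(L^{-2}).$$
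This is $o(\phi(s))$ by Lemma 6(iii) and (1).

Under (J), put $Y=\lambda|X|$ and $\kappa=\lambda^{-1/2}>1$. Condition (T), with parameter $\sqrt\lambda$, gives
$$\mathbb P(Y>t)=o\big(\phi(a(\kappa t))\big)=o\big(a''(\kappa t)\big).\tag{6}$$
With $t_0=\lambda L/16$, the expectation is at most
$$\mathbb E[a(r-Y);Y>t_0]\le\mathbb P(Y>r/\kappa)+a(r-t_0)\mathbb P(Y>t_0)+\int_{[t_0,\,r/\kappa]}g(r-t)\,\mathbb P(Y>t)\,dt .$$
The first term is $o(\phi(s))$ by (6). The second is at most $2s\cdot o(L^{-2})=o(\phi(s))$ by Lemma 5(iv).

In the integral, $\kappa t\le r$. Convexity of $\log g$ then gives
$$g(r-t)\,g(\kappa t)\le g(r)\,g((\kappa-1)t).$$
Since $a''=kg$ and $k$ is nonincreasing, it follows that
$$g(r-t)\,a''(\kappa t)\le g(r)\,a''((\kappa-1)t).$$
By (6) and Lemma 5(i), for large $r$ the integral is therefore at most
$$\frac{g(r)\,g((\kappa-1)t_0)}{\kappa-1}=O(s/L)\cdot o(1/L)=o(\phi(s)).\qquad∎$$

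## 4. Proof of Theorem 1

### 4.1 The lower bound and sufficiency

**Proposition 11.** Let $\lambda\in(0,2]$, $\lambda\ne1$. If $\lambda<1$, assume (T), and either (J) or (P). There is $s_0\in(0,\frac12)$, independent of the bounded open convex set $G$, such that $W=U_G(\lambda\,\cdot)$ satisfies, on $\{W<s_0\}$,
$$TW\ge W\ \text{ if }\lambda>1,\qquad TW\le W\ \text{ if }\lambda<1.$$

*Proof.* Let $s=W(z)=a(r)<1/2$. By Lemma 6(ii), $W(z+y)\le a(r-\lambda|y|)$ for all $y$. By Lemma 5(iv), this is at most $2s$ for $|y|\le L(s)/8$. Lemma 8 shows that $W$ is $(K,\frac1{16})$-regular at $z$ on level $s$, with $K=K(d)$. Also
$$\tfrac12\Delta W(z)-\phi(W(z))=(\lambda^2-1)\phi(s).$$
For $\lambda>1$, apply (4). For $\lambda<1$, apply (5) and Lemma 10. ∎

Now take $W=U_{\lambda^2xD}(\lambda\,\cdot)$. Then $W(0)=q_D(\lambda^2x)$ and $W=1$ off $\lambda xD$.

Let $1<\lambda\le2$. For $z\in xD$, the distance from $\lambda z$ to $(\lambda^2xD)^c$ is at least $(\lambda^2-\lambda)r_Dx$. By Lemma 6(i), $W<s_0$ on $xD$ for large $x$, and so
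$$TW\ge W\quad\text{on }xD.\tag{7}$$
Lemma 7 gives $W\le u_{xD}$. Since $q_D$ is nonincreasing, this proves (a).

Let $\lambda<1$, assume (T) and either (J) or (P), and put $\Omega=\{W<s_0\}\subset\lambda xD$. For large $x$,
$$u_{xD}\le\mathbb P\big(M\ge(1-\lambda)r_Dx\big)\le s_0\quad\text{on }\lambda xD.$$
Hence $u_{xD}\le W$ off $\Omega$. Proposition 11 and Lemma 7 give $u_{xD}\le W$ everywhere. This proves $1\Rightarrow2$ in (b). The implication $2\Rightarrow3$ is trivial.

### 4.2 Necessity

**Proposition 12.** Suppose that $D=B_1$, or that (P) holds and $D$ is arbitrary. If
$$\limsup_{x\to\infty}\frac{p_D(x)}{q_D(x/\lambda)}\le1\qquad\text{for every }\lambda>1,\tag{8}$$
then (T) holds.

*Proof.* Suppose that (T) fails. Then there are $\lambda_0,c_0\in(0,1)$ and a sequence $x\to\infty$ along which
$$\mathbb P(\Lambda>x)\ge c_0\phi(s),\qquad s:=a(\lambda_0x).$$
We work with large $x$ in this sequence. By Lemma 5(iii), $L:=L(s)\le x$. We will show that long steps add a fixed multiple of $s$ to the exit probability over a whole range of radii.

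*Step 1: the range of radii.* There are constants $0<t_1<t_2$, $\varepsilon_0>0$ and $K_0\ge1$ with
$$B_{\varepsilon_0}\subset t_1D,\qquad t_2D\subset B_{1-\varepsilon_0},\qquad U_{t_1xD}\le K_0s\ \text{ on }B_{\varepsilon_0x}.\tag{9}$$
For $D=B_1$, choose $\lambda_0+\varepsilon_0<t_1<t_2=1-\varepsilon_0$ and use Lemma 6(i). Under (P), choose $t_2D\subset B_{1/2}$, $t_1=t_2/2$ and $B_{2\varepsilon_0}\subset t_1D$, and use Lemma 6(i) and (iii).

*Step 2: large families do not account for all long steps.* The variable $(1-v)^N-1+Nv$ is nonnegative, and is at least $1$ when $Nv\ge2$. Hence $\mathbb P(N\ge2/v)\le\phi(v)$. Taking $v=c_0s/2$ and using (1),
$$\mathbb P\big(\Lambda>x,\ N<4/(c_0s)\big)\ge c_0\phi(s)/2 .$$
So for each $K$ there is $c_1(K)>0$ such that, for large $x$,
$$\mathbb E[(1-Ks)^N;\Lambda>x]\ge c_1(K)\,\phi(s).\tag{10}$$

*Step 3: a larger subsolution.* Let $\varepsilon=\varepsilon_0/8$. Choose a smooth $\chi$ supported in $B_\varepsilon$ with $0\le\chi\le1=\chi(0)$. Fix $\lambda\in(1,2]$, $t\in[t_1,t_2]$ and $\eta\in(0,1]$. Put $W_0=U_{\lambda^2txD}(\lambda\,\cdot)$, and
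$$W(z)=W_0(z)+\eta s\,\chi(z/L)\ \text{ on }txD,\qquad W=1\ \text{ off }txD.$$
By (9), $W_0\le K_0s$ on $B_{4\varepsilon L}$. In particular, $W_0\le W\le1$ everywhere.

If $z\in txD$ and $|z|\ge\varepsilon L$, then (7) gives $TW(z)\ge TW_0(z)\ge W_0(z)=W(z)$.

If $|z|<\varepsilon L$, then Lemma 8 applied to $W_0$ shows that $W$ is $(K,\varepsilon)$-regular at $z$ on level $s$. Since $\frac12\Delta W_0\ge\phi(W_0)$, (1) gives
$$\tfrac12\Delta W(z)-\phi(W(z))\ge-C\eta\,\phi(s).$$
The constants $K$ and $C$ do not depend on $\lambda,t,\eta$. On $\{\Lambda>x\}$, some $z+X_i$ lies outside $txD$, by (9). So (4) and (10) give
$$TW(z)-W(z)\ge\big(c_1(K)-C\eta-o(1)\big)\phi(s).$$

Fix $\eta\in(0,1]$ with $C\eta<c_1(K)$. This choice is independent of $\lambda$ and $t$. For each fixed $\lambda$ and $t$ and all large $x$, Lemma 7 now yields
$$p_D(tx)\ge q_D(\lambda^2tx)+\eta s.\tag{11}$$

*Step 4: telescoping.* Choose an integer $m>K_0/\eta$ so large that $\lambda:=(t_2/t_1)^{1/(3m)}\le2$. Apply (8) and (11) at the radii $tx$ with $t=t_1\lambda^{3j+1}$, $0\le j<m$. Since $q_D(t_1x)\le K_0s$,
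$$q_D(t_1\lambda^{3j}x)-q_D(t_1\lambda^{3j+3}x)\ge\eta s-o(s).$$
Summing over $j$ gives $K_0s\ge m\eta s-o(s)$, a contradiction. ∎

This proves $3\Rightarrow1$ in (b).

### 4.3 Parts (c) and (d)

Under (P), Lemma 6(iii) and (1) show that the condition in (c) is equivalent to (T). If it holds, then (a), (b) and Lemma 6(iii) give $p_D\sim q_D$. Conversely, $p_D\sim q_D$ implies (8), and hence (T).

For (d), the domains are half-lines $G=(-\infty,\ell)$, with $U_G(z)=a(\ell-z)$. The proof above needs three changes.

- Lemma 7 holds for sets $\Omega$ that are only bounded above, since a nondegenerate centred walk is almost surely unbounded above.
- Lemma 6(ii) holds with $y^+$ in place of $|y|$. So in Proposition 11, negative long steps contribute at most $s\,\mathbb P(|X|>L/16)=o(\phi(s))$ to (5). Positive long steps are handled by the proof of Lemma 10, with $X_i^+$ in place of $|X_i|$.
- In Proposition 12, use the constants chosen for $B_1$, and replace $B_{1-\varepsilon_0}$ in (9) by $(-\infty,1-\varepsilon_0)$. A step $X_i>x$ from a point with $|z|<\varepsilon L$ still leaves $txD$. ∎

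## 5. Proofs of the corollaries

**Proof of Corollary 2.** The monotone density theorem gives $s\phi'/\phi\to\alpha$, so (P) holds. By Karamata's theorem, $\Phi(s)\sim s\phi(s)/(\alpha+1)$ and
$$x=\int_{a(x)}^1\frac{ds}{2\sqrt{\Phi(s)}}\sim\frac{\sqrt{\alpha+1}}{\alpha-1}\,L(a(x)).$$
Since $L(b_x)=x$, it follows that
$$a(x)\sim c_\alpha b_x,\qquad c_\alpha=\big((\alpha+1)/(\alpha-1)^2\big)^{1/(\alpha-1)}.$$
Also $b_x$ is regularly varying of index $-2/(\alpha-1)$. By Theorem 1(c), it remains to prove that $q_D(x)/b_x\to V_D(0)$.

The function $v_x(y)=U_{xD}(xy)/b_x$ solves $\frac12\Delta v_x=\phi(b_xv_x)/\phi(b_x)$ in $D$. Moreover, $\phi(b_xt)/\phi(b_x)\to t^\alpha$ uniformly for bounded $t\ge0$. By Lemmas 6(i) and 8, the family $(v_x)$ is precompact in $C^2_{\rm loc}(D)$ as $x\to\infty$. Every limit point $V$ satisfies
$$\tfrac12\Delta V=V^\alpha,\qquad V\ge c_\alpha\operatorname{dist}(\cdot,D^c)^{-2/(\alpha-1)}.$$

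Uniqueness follows from the classical dilation argument. Let $V$ and $\tilde V$ be nonnegative solutions that blow up at $\partial D$. Then
$$V^{(\lambda)}(y)=\lambda^{-2/(\alpha-1)}V(y/\lambda)\tag{12}$$
is such a solution in $\lambda D$. For $\lambda<1$, comparison gives $\tilde V\le V^{(\lambda)}$ in $\lambda D$. Let $\lambda\uparrow1$, and then exchange $V$ and $\tilde V$. ∎

**Proof of Corollary 3.** By Lemma 5(i) and (iii), for $\lambda<1$,
$$\log\frac{a(\lambda x)}{a(x)}\ge\frac{(1-\lambda)x}{L(a(x))}\to\infty .$$
Lemma 6(i) therefore gives $a(r_Dx)\le q_D(x)\le a(\lambda r_Dx)$ for large $x$. By Theorem 1(a) and (b), condition (T) is equivalent to $a^{-1}(p_D(x))\sim r_Dx$ for all $D$, and also to this statement for $B_1$ alone. Since $2\sqrt{\Phi(s)}\sim\sqrt{2s\phi(s)}$, the first claim follows.

In the example,
$$\psi(s)=\sum_{n\ge0}\mathbb P(N>n)\big(1-(1-s)^n\big)=\sum_{n>1/s}\mathbb P(N>n)+O\big(\log^{-1-\beta}(1/s)\big)\sim\frac c\beta\log^{-\beta}(1/s).$$
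Integrating gives $a^{-1}(s)\sim\big(c_*^{-1}\log(1/s)\big)^{(2+\beta)/2}$. Hence
$$-\log\phi(a(\lambda x))\sim c_*(\lambda x)^{2/(2+\beta)}.$$
Since $\mathbb P(\Lambda>x)\le\mathbb P(|X|>x)$ and (J) holds, (T) is the stated condition on the steps. ∎

## 6. Proof of Theorem 4

We need a rough upper bound first. The recursion in its proof is of the kind used for one-arm estimates [KN, Hu].

**Lemma 13.** Assume (P). Let $s_x\downarrow0$ be regularly varying, with $b_x=O(s_x)$ and $\mathbb P(\Lambda>x)=O(\phi(s_x))$. Then $m(x):=\mathbb P(M>x)=O(s_x)$.

*Proof.* Let $j$ be the probability that some step in the tree is longer than $x$. Then $j\le\mathbb P(\Lambda>x)+1-\mathbb E(1-j)^N$, that is, $\phi(j)\le\mathbb P(\Lambda>x)$. By (1), $j=O(s_x)$.

Let $\pi_n$ be the probability of survival to generation $n$. Then $\pi_{n+1}=\pi_n(1-\psi(\pi_n))$. By (2), $1/\psi(\pi_{n+1})\ge1/\psi(\pi_n)+c$. So $\psi(\pi_n)\le1/(cn)$, and for $n=\lfloor\delta x^2\rfloor$ we get $\pi_n\le C_\delta b_x$.

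Suppose that $M>3x$, that no step is longer than $x$, and that generation $n$ is empty. Then some ancestral line first leaves $\overline B_x$ before generation $n$, at a particle in $\overline B_{2x}$ that has a descendant more than $x$ away from it. By the many-to-one formula, the expected number of first exits before generation $n$ is the probability that a random walk with step $X$ leaves $\overline B_x$ before time $n$. By Doob's inequality this is at most $dn/x^2\le d\delta$. Hence, for large $x$,
$$m(3x)\le C'_\delta s_x+d\delta\,m(x).$$
For small $\delta$ this gives $m(3x)/s_{3x}\le C+\frac12m(x)/s_x$. So $m(x)/s_x$ is bounded. ∎

In a standard model, dominated convergence gives
$$\mathbb E\big[(1-t)^N;\ X_i\in E\text{ for some }i\big]=(\mu+o(1))\,\mathbb P(X\in E)$$
as $t\ge0$ and $\mathbb P(X\in E)$ tend to $0$. Suppose that $W$ is $(K,\varepsilon)$-regular at $z$ on level $s$, that $W\le Ks$ on a set $G$, that $W=1$ off $G$, and that $\mathbb P(z+X\notin G)=O(\phi(s))$. Long steps landing in $G$ contribute $o(\phi(s))$ to (5). Thus Lemma 9 gives
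$$TW(z)-W(z)=\tfrac12\Delta W(z)-\phi(W(z))+\mu\,\mathbb P(z+X\notin G)+o(\phi(s)).\tag{13}$$

### 6.1 Part (a)

*The source term.* Put $\sigma=2\alpha/(\alpha-1)$. Since $\phi(b_x)$ is regularly varying of index $-\sigma$, we have $\nu(tE)=t^{-\sigma}\nu(E)$.

Let $G$ be bounded, open and convex, and let $y\in G$. The dilates of $\partial(G-y)$ are disjoint, so $\nu(\partial(G-y))=0$. If $\eta=|y-y'|/\operatorname{dist}(y,G^c)<1$, convexity gives
$$(1-\eta)(G-y)\subset G-y'\subset(1+\eta)(G-y).$$
Consequently $y\mapsto\nu((G-y)^c)$ is locally Lipschitz in $G$, and
$$\mathbb P(xy+X\notin xG)/\phi(b_x)\to\nu\big((G-y)^c\big)\quad\text{locally uniformly in }y\in G.\tag{14}$$

*Existence.* Let $f(y)=\gamma+\mu\nu((D-y)^c)$. For $\theta<1$, solve $\frac12\Delta V=V^\alpha-f$ in $\theta D$ with boundary value $n$, using $0$ and a large constant as sub- and supersolution. These solutions increase with $n$ and are bounded by the supersolution $V_{\theta D}+\sup_{\theta D}f^{1/\alpha}$. By interior estimates they converge to a solution that blows up at $\partial(\theta D)$. These blow-up solutions dominate $V_D$ and decrease as $\theta\uparrow1$. Their limit $V=V_\gamma$ is a solution in $C^{2,1/2}_{\rm loc}(D)$, with $V\ge V_D\ge\inf V_D>0$.

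*Uniqueness.* The dilation (12) solves the same equation in $\lambda D$, with $f$ replaced by
$$f_\lambda(y)=\lambda^{-\sigma}\gamma+\mu\nu\big((\lambda D-y)^c\big).$$
For $\lambda<1$ we have $f_\lambda\ge f$. So the dilation argument of Section 5 applies.

*The discrete problem.* Let $t=\gamma\phi(b_x)$. With $\mathbb E_z$ denoting a start from $z$, put
$$u(z)=1-\mathbb E_z\big[e^{-t\zeta};\ \text{no particle lies outside }xD\big],\qquad j=1-\mathbb Ee^{-t\zeta}.$$
Then $u=1$ off $xD$, and $u=\tilde Tu$ in $xD$, where $\tilde TW=1-e^{-t}+e^{-t}TW$. Lemma 7 holds for $\tilde T$ with the same proof. Formula (13), with $s=b_x$, holds for $\tilde T$ with the extra term $\gamma\phi(b_x)$.

The branching property gives $\phi(j)=(e^t-1)(1-j)$, so $j/b_x\to\gamma^{1/\alpha}$. Also
$$u_{xD}\le u\le u_{xD}+j.\tag{15}$$
We claim that $u(0)/b_x\to V(0)$.

Fix $\lambda\ne1$. Put $h=V^{(\lambda)}/\lambda$ and $G=\sqrt\lambda\,D$. On $G\cap\lambda D$, define
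$$\mathcal R(y)=\tfrac12\Delta h(y)-h(y)^\alpha+\gamma+\mu\nu((G-y)^c).$$
The equation for $V^{(\lambda)}$ gives
$$\mathcal R(y)=(\lambda^{-1}-\lambda^{-\alpha})\,V^{(\lambda)}(y)^\alpha+\Big[\gamma+\mu\nu((G-y)^c)-\lambda^{-1}f_\lambda(y)\Big].$$
The bracket is nonnegative if $\lambda>1$ and nonpositive if $\lambda<1$. So $\mathcal R$ is bounded away from zero and has the sign of $\lambda-1$.

Let $\lambda>1$. Put $W(xy)=b_xh(y)$ for $y\in G$, and $W=1$ off $xG$. By (13) and (14), $(\tilde TW-W)(xy)/\phi(b_x)\to\mathcal R(y)$ uniformly on $D$. Lemma 7 gives $u(0)\ge b_xh(0)$ for large $x$.

Let $\lambda<1$. By (15) and Lemma 13 with $s_x=b_x$, there is $K$ such that $u\le Kb_x$ on $xG$ for large $x$. Extend $h$ by $+\infty$ off $\lambda D$. Put $W(xy)=b_x\min(h(y),2K)$ for $y\in G$, and $W=1$ off $xG$. The set $\Omega=\{h<K\}$ has compact closure in $\lambda D$, and $u\le W$ off $x\Omega$. Again $(\tilde TW-W)(xy)/\phi(b_x)\to\mathcal R(y)$, uniformly on $\Omega$. Lemma 7 gives $u(0)\le b_xh(0)$ for large $x$.

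Letting $\lambda\to1$ proves the claim. The case $\gamma=0$ gives $p_D(x)/b_x\to V_0(0)$. For general $\gamma$,
$$\mathbb E\big[e^{-t\zeta}\mid\text{some particle leaves }xD\big]=\frac{u(0)-j}{p_D(x)}\longrightarrow\frac{V_\gamma(0)-\gamma^{1/\alpha}}{V_0(0)}.$$
By (15), $V_0(0)\le V_\gamma(0)\le V_0(0)+\gamma^{1/\alpha}$. So the limit tends to $1$ as $\gamma\downarrow0$, and the continuity theorem gives convergence in law. ∎

### 6.2 Part (b)

Let $s=s_x=\phi^{-1}(\mu F(x))$. This function is regularly varying, and $s/b_x\to\infty$. Hence $L(s)=o(x)$ and $s/x^2=o(\phi(s))$. As $D$ is bounded, $\mathbb P(\Lambda>x)\le\mathbb P(|X|>x)=O(F(x))$, so Lemma 13 applies.

Fix $\eta\in(0,\frac14)$. Choose $\delta\in(0,\frac14)$ such that, for large $x$,
$$F((1-2\delta)x)\le(1+\eta)F(x),\qquad F((1+\delta)x)\ge(1-\eta)F(x).$$
Choose a smooth $\chi$ supported in $\delta(D\cap(-D))$ with $0\le\chi\le1=\chi(0)$. Let $\Omega=\{z:\chi(z/x)>0\}$.

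*Upper bound.* By Lemma 13, $u_{xD}\le Ks$ on $G=(1-\delta)xD$ for some constant $K$. Put
$$W(z)=s\big[1+2\eta+K(1-\chi(z/x))\big]\ \text{ on }G,\qquad W=1\ \text{ off }G.$$
Then $u_{xD}\le W$ off $\Omega$. For $z\in\Omega$,
$$\Delta W(z)=o(\phi(s)),\qquad\phi(W(z))\ge(1+2\eta)\phi(s),$$
$$\mu\,\mathbb P(z+X\notin G)\le\mu F((1-2\delta)x)\le(1+\eta)\phi(s).$$
By (13), $TW\le W$ on $\Omega$ for large $x$. Lemma 7 gives $p_D(x)\le(1+2\eta)s$.

*Lower bound.* Put $W(z)=(1-2\eta)s\,\chi(z/x)$ on $xD$, and $W=1$ off $xD$. Then $W\le u_{xD}$ off $\Omega$. For $z\in\Omega$,
$$\Delta W(z)=o(\phi(s)),\qquad\phi(W(z))\le(1-2\eta)\phi(s),$$
$$\mu\,\mathbb P(z+X\notin xD)\ge\mu F((1+\delta)x)\ge(1-\eta)\phi(s).$$
By (13) and Lemma 7, $p_D(x)\ge(1-2\eta)s$ for large $x$. Let $\eta\downarrow0$. ∎
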